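\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\SM}{\mathrm{SMALL}}

\title{Packing $n/2-\mathrm{polylog}\,n$ Hamilton Cycles Online}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Briggs, Frieze, Krivelevich, Loh and Sudakov showed that, for fixed $\s$, the edges of the random graph process can be colored online with $\s$ colors so that w.h.p.\ every color class is Hamiltonian as soon as the minimum degree reaches $2\s$. We prove this for every $\s\le n/2-(\log n)^{C}$, where $C$ is an absolute constant. Some polylogarithmic term is necessary: if $1\le n-1-2\s\le(1-\epsilon)\sqrt{\log n}$, then w.h.p.\ the $\s$ cycles exist, but every online algorithm fails.
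\end{abstract}
AMS Classification Codes: 05C80, 05C45, 05C15.

\section{Introduction}
The \emph{random graph process} $G_0,G_1,\ldots$ reveals the edges of $K_n$ one at a time, in a uniformly random order. Let $\tau_j$ be the first step at which the minimum degree is $j$. There cannot be $\s$ edge disjoint Hamilton cycles before step $\tau_{2\s}$. Bollob\'as \cite{B} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that $G_{\tau_2}$ is Hamiltonian w.h.p., and Bollob\'as and Frieze \cite{BF} found $\s$ edge disjoint Hamilton cycles in $G_{\tau_{2\s}}$ for every fixed $\s$. Work of Knox, K\"uhn and Osthus \cite{KKO}, Krivelevich and Samotij \cite{KS} and K\"uhn and Osthus \cite{KO} completed the proof that $G_{n,p}$ w.h.p.\ has $\lfloor\delta/2\rfloor$ such cycles for every $p$. Hitting time results for other host graphs appear in \cite{AK,CCIW}.

In an \emph{online} problem, an algorithm makes an irrevocable decision about each edge before it sees the next one. Hamiltonicity has been studied when the algorithm selects edges \cite{KLS} and when it orients them \cite{LSV}. Briggs, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS} let it color them. For fixed $\s$, they gave an online coloring with $\s$ colors in which w.h.p.\ every color class of $G_{\tau_{2\s}}$ is Hamiltonian. Anastos and Briggs \cite{AB} proved directed analogues, also for a fixed number of colors.

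The problem makes sense for every $\s\le(n-1)/2$. It is trivial when $\s=(n-1)/2$, since we can follow a Hamilton decomposition of $K_n$ chosen in advance. One might therefore expect the theorem of \cite{BFKLS} to hold for all $\s$. We show that it holds outside a window of polylogarithmic width at the top of the range, and that it fails in a part of this window.

\begin{thm}\label{main}
Let $1\le\s=\s(n)\le n/2-(\log n)^{2000}$. There is an online algorithm that colors the edges of the random graph process with $\s$ colors so that w.h.p.\ every color class of $G_{\tau_{2\s}}$ contains a Hamilton cycle.
\end{thm}

\begin{thm}\label{lower}
Fix $\epsilon>0$ and suppose that $1\le n-1-2\s\le(1-\epsilon)\sqrt{\log n}$. For every online algorithm with $\s$ colors, w.h.p.\ some vertex of $G_{\tau_{2\s}}$ has at most one edge of some color.
\end{thm}

Thus the first value of $\s$ at which online packing fails is $n/2-(\log n)^{\Theta(1)}$. We do not determine the exponent, and we have not optimized the constant $2000$.

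\section{Description of the coloring procedures}
A vertex of degree $2\s$ in $G_{\tau_{2\s}}$ must see every color exactly twice, and for a long time we cannot tell which vertex this will be. We therefore build most colors as systems of paths. The ends of the paths are confined to a small set, inside which we allow the surplus edges needed to close a cycle. Only a few colors are given an expander on almost all vertices. We use Algorithm MANY if $\s\ge(\log n)^{2000}$ and Algorithm FEW otherwise.

Several ingredients are borrowed. Priority for needy vertices, and the division into expander edges $E^*$ and booster edges $E^+$, come from \cite{BFKLS}. Building paths from matchings between layers is familiar from \cite{FKL}. The nested reserves are a form of iterative absorption, which goes back to \cite{KKO}, as does the special treatment of the vertex of minimum degree. The coupling in FEW is in the spirit of Kim and Vu \cite{KV}. We also use the following theorem of Blikstad, Svensson, Vintan and Wajc.

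\begin{thm}[{\cite[Theorem 3.1]{BSVW}}]\label{edgecol}
There is a deterministic online algorithm that, given $n$ and $\Delta$, properly edge colors any $n$-vertex graph of maximum degree at most $\Delta$ with $\Delta+O(\Delta^{15/16}\log^{1/16}n)$ colors.
\end{thm}

\begin{notn}
Put $V=[n]$ and $L=\log n$. An event holds \emph{quite surely} (q.s.) if it fails with probability $O(n^{-A})$ for every constant $A$. We write $N(S)$ for the external neighborhood of $S$, and we ignore rounding where it is immaterial. A \emph{linear forest} is a graph on $V$ whose components are paths, possibly single vertices. The \emph{deficit} of a vertex in it is two minus its degree.

We run the process in continuous time. The times are independent of the order of the edges, so the algorithm can generate them. Let $\tau$ be the moment of step $\tau_{2\s}$. An edge for which no instruction is given gets an arbitrary color and plays no further role. If an instruction cannot be carried out, the algorithm gives up.
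\end{notn}

\subsection{Coloring Algorithm MANY}
Here the edges have independent uniform arrival times in $[0,1]$. Put
\[
\mu=L^{-9},\qquad \eta=L^{-16},\qquad h=L^{34},\qquad N=L^{68},
\]
and fix a set $W$ of $n/L$ vertices. The colors are completed in batches, and a batch places surplus edges only inside $W$.

\paragraph{Procedure BATCH.}
The procedure has $k\ge L^{400}$ colors, where $N$ divides $k$. Until some time $b$ it is fed the edges of a graph $\Gamma$, its \emph{stream}, and must color all of them. We will ensure that
\begin{equation}\label{stream}
d_\Gamma(v)=2k(1-\mu)(1-10\eta\pm\eta)\qquad\text{for all }v\in V.
\end{equation}
During its \emph{window} $(b,b+k/(10n)]$ it may take any arriving edges it wants.

\begin{itemize}
\item[B1.] Divide the colors into $N$ equal groups. For each group, put each vertex independently into the \emph{reserve} with probability $\mu$, and otherwise into one of the layers $V_1,\ldots,V_h$, chosen uniformly. Send each edge of $\Gamma$ to a uniformly random group among those in which its ends lie in consecutive layers. For each group and each $i<h$, color the edges sent to it between $V_i$ and $V_{i+1}$ by Theorem \ref{edgecol}, with $\Delta=(1-\eta)k/N$. Use the $k/N$ colors of the group, relabeled by an independent uniform permutation for each $i$.
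\end{itemize}
The edges of color $c$ now form a linear forest $F_c$. Put $\mu_i=2^{-i}\mu$, and choose $\ell$ with $L^{11}\le\mu_\ell k<2L^{11}$. Let $U_c^0$ be the reserve of the group of $c$. Obtain $U_c^1$ from $U_c^0\cap W$, and $U_c^{i+1}$ from $U_c^i$ for $1\le i\le\ell$, by keeping each vertex independently with probability $1/2$.

The remaining steps use $O(L^2)$ consecutive \emph{rounds} of length $p=k/(nL^3)$ inside the window. An arriving edge is \emph{offered} to at most one color. To \emph{attach $X$ to $Y$} in color $c$, split $Y$ in advance into equal parts $Y_1,\ldots,Y_{2L}$ and spend $2L$ rounds. In round $j$, add to $F_c$ each offered edge $xy$ for which $x\in X$ has positive deficit and $y\in Y_j$ is isolated in $F_c$.

\begin{itemize}
\item[B2.] Each vertex $x$ numbers the colors $c$ for which $x\notin U_c^0$ and $x$ has positive deficit. An arriving edge picks a random end $x$ and a random number in $[40\eta k]$, and is offered to the color with that number at $x$, if there is one. Attach $V\setminus U_c^0$ to $U_c^0\setminus U_c^1$.
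\item[B3.] Do the following for $i=0,\ldots,\ell-1$, with $Q_i=3\mu_i^2k+L^2$. An arriving edge picks a random number in $[Q_i]$. It is offered to the color with that number, if any, among the colors $c$ for which $U_c^i$ contains both its ends. For one round, add to $F_c$ every offered edge inside $U_c^i\setminus U_c^{i+1}$ that keeps $F_c$ a linear forest. Then attach $U_c^i\setminus U_c^{i+1}$ to $U_c^{i+1}\setminus U_c^{i+2}$.
\item[B4.] For one more round offer edges as in B3, with $i=\ell$. Each color takes every edge offered to it.
\end{itemize}

\paragraph{The schedule.}
Let $m=\min\{2\s,n-1-2\s\}\ge L^{2000}$. Put $\s_0=\s$, $k_j=N\lfloor\s_{j-1}/(2N)\rfloor$ and $\s_j=\s_{j-1}-k_j$. Let $J_0$ and $J$ be the first indices with $\s_{J_0}\le m^{0.6}$ and $\s_J\le m^{0.4}$. Batch $j\le J$ has $k_j\sim\s_j$ colors, and the last $\s_J$ colors are \emph{spare}. Define $a_j$ by
\[
(n-1)a_j=2(\s-\s_{j-1})+2k_j(1-\mu)(1-10\eta).
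\]
The late batches are smaller than the fluctuations of the degrees, so we level the degrees before reaching them. Put $t_0=a_{J_0}-k_{J_0}/n$ and $I=(t_0,t_0+k_{J_0}/(2n)]$. At time $t_0$, let $v^*$ be a vertex of minimum degree $\delta_0$, write the degree of $v$ as $\delta_0+s_v$, and put $\xi=t_0-\delta_0/(n-1)$.

Let $b_0=0$, let $b_j=a_j$ for $1\le j<J_0$, and let $b_j=a_j+\xi$ for $j\ge J_0$. Batch $j$ runs BATCH with $b=b_j$ and fresh randomness. An edge $uv$ arriving at time $t$ is handled by the first of the following steps that takes it.
\begin{itemize}
\item[M1.] If $t\in I$, then with probability $s_us_v/(|I|\sum_xs_x)$ give it a uniformly random spare color.
\item[M2.] If $t$ lies in the window of a batch, let that batch take it if B2--B4 say so.
\item[M3.] If $b_{j-1}<t\le b_j$, put it in the stream of batch $j$.
\item[M4.] If it contains $v^*$, give it a spare color that appears least often at $v^*$.
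\end{itemize}

\subsection{Coloring Algorithm FEW}
Here each pair of vertices receives \emph{arrivals} as a Poisson process of rate $1/(n-1)$. The first arrivals form the random graph process. Later arrivals on the same pair are \emph{repeats}. They are generated by the algorithm, and the word ``edge'' never refers to them. Let $f(x)=\P(\Po(T)\le x)$, where $T$ is chosen so that
\[
f(2\s-1)=\omega/n,\qquad\omega=\log\log\log n.
\]
Put $g=\sqrt{TL}$ and $\la=L^{1/20}$. By passing to subsequences we may assume that either $\s=o(L)$ (\emph{Case I}) or $\s=\Omega(L)$ (\emph{Case II}). There are $r$ \emph{thick} colors and $k=\s-r$ \emph{thin} colors, where $r=\s$ in Case I and $r=g/\la$ in Case II. Put $w=\sqrt{rg}$ and $T_2=T_1+w$, with $T_1$ as defined below.

\paragraph{Needy vertices in Case I.}
Put $T_1=w$. Every vertex starts with a list containing each color twice, and is \emph{needy} until its list is empty. An edge with a needy end gets a color that is on both lists if possible, and otherwise a color from the longer list, with ties broken arbitrarily. One copy of this color is deleted from each of the two lists that contains it. Other edges are handled by Steps F2 and F4 below.

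\paragraph{Model cycles in Case II.}
Put
\[
\beta=\frac{g}{\la^3k},\qquad \ell_0=\frac{\la}{\beta},\qquad K=\la^5.
\]
For each thin color $c$, put each vertex independently into a set $P_c$ of \emph{ports} with probability $\beta$, into a set $B_c$ with probability $\beta$, and into neither otherwise. Let $H_c$ be a uniformly random directed Hamilton cycle on $V\setminus(P_c\cup B_c)$. Its arcs are \emph{revealed} at independent times, and an arc is still unrevealed at time $t$ with probability $x=x(t)$, where
\begin{equation}\label{xt}
t=2k(1-x)+\la\sqrt k\log(1/x).
\end{equation}
Different colors are independent. Define $T_1$ by $x(T_1)=\beta$. The \emph{segments} of $c$ are the paths, possibly single vertices, formed by the arcs of $H_c$ revealed by time $T_1$.

We generate these objects online up to time $T_1$. Suppose the revealed arcs of $H_c$ form $m_c\ge2$ paths. Given the past, each arc from the last vertex of one path to the first vertex of another is revealed at rate
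\[
\gamma_c=\frac{-x'}{x(m_c-1)}.
\]
Let $R_{uv}$ be $n-1$ times the total rate of the candidate arcs on the pair $uv$, over all colors and both directions. An arrival at $uv$ reveals at most one candidate. It chooses a given candidate of color $c$ with probability $(n-1)\gamma_c/\max\{1,R_{uv}\}$, and is then \emph{claimed} by $c$. If $R_{uv}>1$, each candidate is also revealed spontaneously at rate $\gamma_c(1-1/R_{uv})$, and is then \emph{fake}. Every candidate has total rate $\gamma_c$, so the revealed arcs have exactly the distribution specified above.

\paragraph{The main steps.}
Steps F1, F3 and F5 apply only in Case II. In that case all vertices start \emph{normal} and unmarked, and each thin color has an initially empty linear forest $F_c$. A vertex that becomes needy is \emph{marked}, and marks are permanent.
\begin{itemize}
\item[F1.] Until $T_1$, an edge between two normal vertices that is claimed by $c$ gets color $c$ and joins $F_c$. An unclaimed edge between normal vertices gets a thick color not yet used at either end. A vertex stops being normal, and becomes \emph{exceptional} and needy, if it is an end of a fake arc or of a repeat, if it has received $r/4$ thick edges, or if at time $T_1$ fewer than $2k-r$ arcs at it have been revealed.
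\item[F2.] Let $Z$ be the set of vertices that are not needy at $T_1$. For thin $c$, let $A_c$ consist of the vertices of $Z$ that lie in $P_c\cup B_c$ or are ends of segments of $c$. During $(T_1,T_2]$, each arrival inside $Z$ gets a uniform type in $\{1,2,3\}$. An edge of type 1 gets a uniform thick color. An edge of type 2 or 3 gets a uniform color among the thin $c$ for which $A_c$ contains both its ends, if there are any. Put an edge colored $c$ into $E_c^+$ if its type is 1 or 2, and into $E_c^*$ if its type is 3.
\item[F3.] At $T_2$, for each thin $c$ choose a maximal set $S_c\subseteq A_c$ with $|S_c|\le\beta n/5$ and $|N(S_c)\cap B_c|\le2|S_c|$ in the graph $E_c^*$. Put $U_c=A_c\setminus S_c$. Every vertex outside $U_c$ with positive deficit in $F_c$ becomes needy, if it is not needy already.
\item[F4.] During $(T_2,T]$, a vertex that is not needy is a \emph{collector} until it has collected $20$ edges of each thick color. An edge between two non-needy vertices that is not taken by F5 is given to an end that is a collector, chosen by a fair coin if both are. This end gives it the least thick color $c$ that it still lacks and puts it into $E_c^*$.
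\end{itemize}

\paragraph{Needy vertices in Case II.}
A needy vertex $v$ has two lists. Its \emph{thick list} has two copies of each thick color, less the colors it received in F1. Its \emph{thin list} contains $c$ with multiplicity equal to its deficit in $F_c$. If $v$ becomes needy in F3, only the colors with $v\notin U_c$ are put on the thin list. An entry is deleted when it is used.

The vertex ignores repeats and edges to marked vertices, so two needy vertices never compete for an edge. Subject to this, it goes through the following steps in order.
\begin{itemize}
\item[N1.] While the thin list is longer than $\ell_0$, treat an edge $vu$ as follows. If $u\in P_c$ for some $c$ on the thin list, color $vu$ with $c$, add it to $F_c$ and mark $u$. Otherwise ignore it.
\item[N2.] Wait until $T_2$, if necessary. For the next $r/2$ arrivals at $v$ use the same rule, except that an edge which finds no thin color gets a color from the thick list.
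\item[N3.] Process the remaining entries $c$ of the thin list in turn. Call $y$ \emph{suitable} if $y$ and its successor $z$ on $H_c$ are interior vertices of a segment of $c$ that has no marked vertex. Give color $c$ to the next $K$ edges $vy$ with $y$ suitable, marking $y$ and $z$ each time. The $K$ vertices $z$ are the \emph{terminals} of the entry, which is now \emph{pending}.
\item[N4.] Give each edge a color from the thick list. When this list is empty, $v$ stops being needy.
\end{itemize}
Pending entries are settled by the last step.
\begin{itemize}
\item[F5.] During $(T-r/10,T]$, suppose that an edge $zu$ joins a terminal $z$ of a pending entry $c$ of $v$ to an unmarked $u\in P_c$. Color it $c$ and mark $u$. With $y$ the predecessor of $z$ on $H_c$, replace $yz$ in $F_c$ by $vy$ and $zu$. The entry is no longer pending.
\end{itemize}

\section{Structural properties}
We first collect the facts about degrees that MANY needs. The gap in (a) is a weak form of a result of Bollob\'as \cite[Chapter 3]{Bbook}.

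\begin{lem}\label{degmany}
In the setting of MANY, w.h.p.\ the following hold.
\begin{itemize}
\item[(a)] $v^*\notin W$, $|\xi|\le m^{0.51}/n$, and $m^{0.49}\le s_v\le m^{0.51}$ for all $v\ne v^*$.
\item[(b)] For all $v$ and $j$, the number of edges at $v$ that arrive by time $b_j$ and are not taken by M1 is $(n-1)a_j+o(\eta k_j)$.
\item[(c)] The window of batch $j<J$ closes before $b_{j+1}$, and that of batch $J$ closes before $\tau$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We have $nt_0(1-t_0)=\Theta(m)$, so q.s.\ all degrees at time $t_0$ are $(n-1)t_0\pm L\sqrt m$. This gives the upper bounds.

Let $\pi$ and $\Pi$ be the mass function and the distribution function of $\Bin(n-2,t_0)$. Let $a$ be least with $n\Pi(a)\ge L$. Then $a$ lies below the mode and within $L\sqrt m$ of the mean. Within $2L\sqrt m$ of the mean we have $\pi(i+1)/\pi(i)=1+O(L/\sqrt m)$, so $\pi(i)=\Theta(\pi(a))$ for $|i-a|\le\sqrt m/L$. It follows that $\pi(i)=O(L^2/(n\sqrt m))$ for all $i\le a+m^{0.49}$, and that $n\Pi(a-1)\sim n\Pi(a)\sim L$.

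The degrees of two given vertices are independent copies of this binomial, plus a common indicator. By the second moment method, w.h.p.\ $\delta_0\le a$. The expected number of pairs $u,v$ with $d(u)\le a$ and $|d(u)-d(v)|<m^{0.49}$ is $O(L^3m^{-0.01})=o(1)$. This proves the gap. In particular $v^*$ is unique, and by symmetry it lies outside $W$ w.h.p.

(b) We first count the edges taken by M1 at a vertex $v$. Let $D$ be the set of $u$ for which $uv$ arrives in $I$. Let $s_u'$ be the degree of $u$ into $V\setminus\{v\}$ at time $t_0$, minus $(n-1)t_0$. Then $s_u=s'_u+(n-1)\xi+O(1)$. The numbers $s_u'$ are independent of $D$, and q.s.\ $|s'_u|\le m^{0.51}$. As $n|I|=\Theta(m^{0.6})$, Bernstein's inequality applied to $|D|$ and to $\sum_{u\in D}s_u'$ gives, q.s.,
\[
\sum_{u\in D}s_u=|I|\sum_{u}s_u+O(Lm^{0.81}).
\]
By (a), the main term is $\Omega(m^{1.09})$ and the probabilities in M1 are $o(1)$. Given the process, M1 therefore takes $s_v+O(Lm^{0.23})$ edges at $v$ in expectation. By the Chernoff bounds it q.s.\ takes $s_v\pm m^{0.3}$.

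If $j<J_0$ then $b_j<t_0$, and the degree of $v$ at time $b_j$ has variance at most $m+3\s_j=O(k_j^{5/3})$. It q.s.\ deviates from $(n-1)a_j$ by $O(Lk_j^{5/6})=o(\eta k_j)$.

If $j\ge J_0$ then $I$ ends before $b_j$. Q.s., for all $t\le t_0+10m^{0.6}/n$, each vertex receives $(n-1)(t-t_0)\pm m^{0.31}$ edges in $(t_0,t]$. The number we want is thus
\[
(\delta_0+s_v)+(n-1)(b_j-t_0)-s_v+O(m^{0.31})=(n-1)a_j+O(m^{0.31}),
\]
and $m^{0.31}=o(\eta k_j)$.

(c) The first claim follows from $n(b_{j+1}-b_j)\sim k_j$. The last window closes by time $(2\s+m^{0.51})/(n-1)<1$. The degree of $v^*$ is then $(n-1)a_J+k_J/10+O(m^{0.31})$. This is less than $2\s$, because $(n-1)a_J\le2\s-2\s_J$.
\end{proof}

We now turn to FEW. Comparing consecutive Poisson probabilities gives
\begin{equation}\label{ratio}
f(x-1)\le\frac xTf(x),\qquad f(x+1)\le\Big(1+\frac T{x+1}\Big)f(x).
\end{equation}
For $1\le x\le T$ let $\phi(x)=T-x-x\log(T/x)$. Standard estimates give
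\[
e^{-\phi(x)-O(\log T)}\le f(x)\le e^{-\phi(x)},\qquad\frac{(T-x)^2}{2T}\le\phi(x)\le\frac{(T-x)^2}{T}.
\]
Hence $T=O(\s+L)$, $\phi(2\s-1)\sim L$ and $(1-o(1))g\le T-2\s\le2g$. In Case I we get $T\sim g\sim L$. In Case II we get $T=\Theta(\s)=\Theta(k)$ and $T\ge2\s+(1-o(1))L$, so $g\ge(1+\Omega(1))L$. In both cases $r=o(w)$ and $w=o(g)$. In Case II, moreover,
\begin{equation}\label{par}
\begin{gathered}
L^{-O(1)}\le\beta=O(\la^{-3}),\qquad \beta k=r/\la^2,\qquad \beta r=\Theta(\la^{16}),\qquad\beta^2k=\Theta(\la^{14}),\\
\la\sqrt k\log(1/\beta)=o(r),\qquad T_1\le2\s.
\end{gathered}
\end{equation}

\begin{lem}\label{degfew}
In the setting of FEW, there is a constant $\zeta>0$ such that w.h.p.\ the following hold.
\begin{itemize}
\item[(a)] $T<\tau$, and every vertex has between $2\s$ and $20T$ arrivals by time $2T$.
\item[(b)] In a prescribed interval of length $O(w)$, every vertex has $o(g)$ arrivals.
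\item[(c)] Any two vertices with fewer than $2\s+\zeta g$ arrivals by time $T$ are at distance more than $4$ at time $2T$.
\item[(d)] In Case II, every vertex has at least $\zeta g$ arrivals in $(T_2,T-r/10]$.
\end{itemize}
\end{lem}
\begin{proof}
The number of vertices with fewer than $2\s$ arrivals by $T$ has mean $\omega$ and second factorial moment at most $(1+o(1))\omega^2$. So w.h.p.\ $T<\tau$. Also $\P(\Po(2T)<2\s)\le(\omega/n)^2$. The bound $\P(\Po(a)\ge x)\le(ea/x)^x$ gives the rest of (a), and (b).

For small $\zeta$ we have $\phi(2\s+\zeta g)\ge0.9L$. This is immediate in Case I, and in Case II it holds because $|\phi'|=O(g/T)$ on $[2\s-1,T]$. The expected number of paths violating (c) is therefore $O(nT^4n^{-1.8})=o(1)$.

The interval in (d) has length at least $(1-o(1))g$. A vertex violates (d) with probability at most $\exp\{-(1-\zeta\log(e/\zeta)-o(1))g\}$, which is $o(1/n)$ for small $\zeta$.
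\end{proof}

\section{Analysis of MANY}
\begin{lem}\label{batch}
W.h.p.\ every batch has the following properties.
\begin{itemize}
\item[(a)] After B3 each $F_c$ is a linear forest. The vertices outside $U_c^\ell$ have degree two in it, those of $U_c^\ell$ have degree at most one, and those of $U_c^{\ell+1}$ are isolated.
\item[(b)] The batch colors exactly $2k$ edges at each vertex outside $W$, and $2k\pm L^{17}$ edges at each vertex of $W$.
\end{itemize}
\end{lem}
\begin{proof}
There are $O(L)$ batches. If Lemma \ref{degmany} holds and (b) holds for the batches before $j$, then the stream of batch $j$ has degrees
\[
(n-1)a_j+o(\eta k_j)-2(\s-\s_{j-1})+O(L^{18}).
\]
So it satisfies \eqref{stream}. It remains to show that, q.s., a batch whose stream satisfies \eqref{stream} has properties (a) and (b).

\emph{Step B1.} The stream is independent of the random choices of the batch, so fix it. The Chernoff bounds show that q.s.\ every pair lies in consecutive layers in $(1\pm\eta)2N(h-1)(1-\mu)^2/h^2$ groups. Also q.s.\ every $v$ has $(1\pm\eta)d_\Gamma(v)(1-\mu)/h$ neighbors in every layer. A further application, to the choice of groups, shows that q.s.\ all degrees in each bipartite graph of B1 lie between $(1-15\eta)k/N$ and $(1-\eta)k/N$. Since $(NL/k)^{1/16}=o(\eta)$, Theorem \ref{edgecol} uses at most $k/N$ colors.

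A vertex q.s.\ lies in a first or last layer in at most $3N/h$ groups. Hence it numbers at most $30\eta k+3k/h\le40\eta k$ colors in B2. For a fixed color $c$, count the vertices of $V_i\cup V_{i+1}$ that have no edge of color $c$ between these two layers. Over the random permutations, these $h-1$ counts are independent, are at most $3n/h$, and have total mean at most $30\eta n$. Since $\eta^2h=L^2$, Hoeffding's inequality shows that q.s.\ at most $40\eta n$ vertices outside $U_c^0$ have positive deficit in $F_c$.

\emph{Offered edges.} Put $\nu_i=\mu_in/L$. Q.s.\ $|U_c^0|\sim\mu n$, and $|U_c^i|\sim\nu_i$ for $1\le i\le\ell+1$. Also q.s.\ each pair lies in at most $2\mu^2N$ reserves, and hence in $U_c^i$ for at most $Q_i$ colors. Likewise each vertex lies in $U_c^\ell$ for at most $6L^{11}$ colors. Fix these sets.

The time $b$ has at most $n$ possible values. Each property of the offered edges used below holds q.s.\ for a fixed value of $b$ and does not refer to the stream. By a union bound we may treat $b$ as fixed. In a round of level $i$, the edges offered to $c$ then form a binomial random graph on $U_c^i$ with edge probability $q_i=p/Q_i$, where
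\begin{equation}\label{qi}
q_i\nu_i\ge\min\Big\{\frac1{6\mu_iL^4},\frac{\mu_ik}{2L^6}\Big\}\ge\frac{L^5}6,\qquad q_\ell\nu_\ell\le2L^5.
\end{equation}

\emph{Attaching.} Suppose that the pairs between $X$ and $Y_j$ are offered in round $j$ independently with probability $q$, where $q|Y_j|\ge L^2$. Q.s.\ every set of $s\le|Y_j|/8$ vertices of $X$ has at least $4s$ offered neighbors in $Y_j$, since the failure probability is at most
\[
\sum_{s\ge1} n^{6s}(1-q)^{s|Y_j|/2}.
\]
The factor $n^{6s}$ also pays for choosing a number in $[40\eta k]$ at each of the $s$ vertices. So in B2 this property holds however the vertices number their colors.

Let $X_j$ be the set of vertices of $X$ with positive deficit before round $j$, and suppose $|X_1|\le|Y_j|/8$. Every offered neighbor of $X_{j+1}$ in $Y_j$ is used in round $j$, and at most $2|X_j|$ vertices are used. Thus $|X_{j+1}|\le|X_j|/2$, and after $2L$ rounds no deficit is left in $X$.

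In B2 we have $q=p/(80\eta k)$, $|Y_j|\ge\mu n/(3L)$ and $|X_1|\le40\eta n$, so both conditions hold.

At the start of level $i$ of B3, by induction, the vertices outside $U_c^i$ have degree two and those of $U_c^{i+1}$ are isolated. After the first round, choose one end of each path of $F_c-U_c^{i+1}$. These ends span no edge offered in that round, because such an edge would have been taken. Q.s.\ the offered graph has no independent set of size $L^2/q_i$, so $|X_1|\le12\nu_i/L^3$. As $|Y_j|\ge\nu_i/(9L)$, both conditions hold again. This proves (a).

By \eqref{qi}, q.s.\ B4 adds at most $3L^5$ edges of color $c$ at any vertex of $U_c^\ell$. Since $U_c^\ell\subseteq W$ and each vertex lies in at most $6L^{11}$ of these sets, (b) follows.
\end{proof}

\begin{cor}\label{vstar}
W.h.p.\ at time $\tau$ the vertex $v^*$ has at least two edges of every spare color.
\end{cor}
\begin{proof}
All windows have closed by then. Since $v^*\notin W$, the batches have colored exactly $2(\s-\s_J)$ edges at $v^*$. Since $s_{v^*}=0$, Step M1 has colored none. At least $2\s_J$ edges at $v^*$ have therefore reached M4.
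\end{proof}

\section{Analysis of FEW}
\subsection{Thin colors}
In this subsection we are in Case II. Put $\rho=e^{-\la}$ and $Q=100\beta^2k$. Note that $\rho$ is smaller than every fixed power of $1/L$. Call a pair \emph{congested} if it lies in $A_c$ for more than $Q$ colors.

\begin{lem}\label{frame}
W.h.p.\ the following hold for all thin colors $c$.
\begin{itemize}
\item[(a)] For every set $C$ of thin colors, at most $((1-\beta)^{|C|}+n^{-1/3})n$ vertices are ports of no color in $C$.
\item[(b)] $|P_c|$, $|B_c|$ and the number of segments of $c$ are $(1+o(1))\beta n$. No segment has more than $L^2/\beta$ vertices.
\item[(c)] At most $\rho n$ vertices are exceptional, and at most $\rho^2n^2$ pairs are congested.
\item[(d)] $|S_c|<\rho n$. In $E_c^*$, every nonempty $S\subseteq U_c$ with $|S|\le\beta n/10$ has $|N(S)\cap B_c\cap U_c|>2|S|$.
\item[(e)] At most $\sqrt\rho\,n$ vertices are ever marked.
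\end{itemize}
\end{lem}
\begin{proof}
Parts (a) and (b) hold q.s.\ by the Chernoff--Hoeffding bounds. In (a) each of the $2^k$ sets fails with probability at most $e^{-2n^{1/3}}$. In the same way, q.s.\ $m_c-1\ge(1-2\beta)^2(n-1)x(t)$ for all $c$ and all $t\le T_1$.

(c) Let $D_{uv}(t)$ be the number of candidate arcs on $uv$. By \eqref{xt} and the bound on $m_c$,
\[
R_{uv}\le\frac{D_{uv}(t)}{(1-2\beta)^2(2kx^2+\la\sqrt k\,x)}.
\]
Condition on $uv$ being an arc of $H_c$ revealed at time $t$. The other colors contribute independently to $D_{uv}(t)$. Each contributes at most $2$, with mean at most $2(1-2\beta)^2x^2+O(1/n)$. Since $\sqrt k\,x\ge\sqrt k\,\beta\ge\la$, the Chernoff bound shows that $R_{uv}>1$ with probability $e^{-\Omega(\la^2)}$. So the expected number of fake arcs is at most $kne^{-\Omega(\la^2)}$. The expected number of repeats is $O(T^2)$.

The number of thick edges at a normal vertex is at most its number of arrivals minus its number of revealed arcs. At time $t\le T_1$ the means of these two counts differ by
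\[
t-2k(1-2\beta)(1-x)\le4\beta k+\la\sqrt k\log(1/\beta)=o(r).
\]
At $T_1$ the second count has mean $2k-o(r)$. Each count is monotone in $t$, and deviates from its mean by $r/10$ with probability $e^{-\Omega(r^2/T)}=e^{-\Omega(\la^{18})}$. A union bound over integer times and $T_1$, followed by Markov's inequality, gives the bound on exceptional vertices.

Independently for each $c$, two given vertices both lie in $P_c\cup B_c$ or at ends of segments with probability at most $17\beta^2$. So a pair is congested with probability at most $2^{-Q}=o(\rho^2)$. Markov's inequality completes (c).

(d) Condition on the history up to $T_1$. Each uncongested pair in $A_c$ with no earlier arrival joins $E_c^*$ independently with probability at least $q=w/(4nQ)$, and $q\beta n\ge\la^2/400$. Only $o(\rho\beta n^2)$ pairs are excluded. Suppose that a set of size $s\in[\rho n,\beta n/5]$ has at most $2s$ neighbors in $B_c$. Then at least $\beta ns/4$ eligible pairs between it and the rest of $B_c\cap A_c$ are absent. The probability that there is such a set is at most
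\[
\sum_{s\ge\rho n}(e/\rho)^{3s}e^{-q\beta ns/4}\le e^{-\rho n}.
\]
Hence $|S_c|<\rho n$. For $S$ as in (d), maximality gives $|N(S\cup S_c)\cap B_c|>2|S|+2|S_c|$. At most $2|S_c|$ of these vertices lie in $N(S_c)$, and the claim follows.

(e) A needy vertex is exceptional, or is joined to an exceptional vertex by a revealed arc, or lies in some $S_c$. So there are at most $(3k+1)\rho n$ needy vertices. Each causes at most $2k(2K+1)$ further marks.
\end{proof}

From now on we stop the analysis as soon as a conclusion of Lemma \ref{frame} fails or some vertex has more than $20T$ arrivals. W.h.p.\ this does not happen by time $2T$. We may thus use these bounds when estimating conditional probabilities.

Call an arrival at $v$ a \emph{loss} if it is a repeat, if its other end is marked, if $v$ ignores it in N1, or if it occurs while $v$ is in N3. Let $Y_v$ be the number of losses at $v$ up to time $2T$.

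\begin{lem}\label{loss}
Conditional on the times of all arrivals at $v$, we have $\P(Y_v\ge j)\le\la^{-j/2}$ for every $j\ge1$. In particular, w.h.p.\ $Y_v=o(g)$ for all $v$.
\end{lem}
\begin{proof}
Under this conditioning, the other end of each arrival at $v$ is still uniform given the past. Let $Y'$ count the losses of the first three kinds, and let $Y''$ count the arrivals during N3.

In N1 the thin list has more than $\la/(2\beta)$ distinct colors. By Lemma \ref{frame}(a) and (e), each arrival contributes to $Y'$ with probability at most $3e^{-\la/2}$. So $\P(Y'\ge j)\le(60Te^{-\la/2})^j\le\la^{-j}/2$.

In N2, an arrival shortens a thin list of length $a$, where $1\le a\le\ell_0$, with probability at least
\[
1-e^{-\beta a/2}-2\sqrt\rho\ge\frac a{2\ell_0}.
\]
Since $\binom{a-1}j=(1-j/a)\binom aj$, each arrival multiplies the expectation of $\binom aj$ by at most $1-j/(2\ell_0)$. The probability that $v$ enters N3 with at least $j$ entries is therefore at most
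\[
\big(\ell_0e^{-r/(4\ell_0)}\big)^j=e^{-\Omega(\la^{15}j)}.
\]
In N3, by Lemma \ref{frame}(b) and (e), an arrival fails to be an edge to a suitable vertex with probability at most $7\beta$. The number $D$ of arrivals needed to get one such edge satisfies $\E\la^D\le\la/(1-7\beta\la)\le2\la$, given the past. Hence
\[
\E\big[\la^{Y''};\,Y''\ge1\big]\le\sum_{j\ge1}e^{-\Omega(\la^{15}j)}(2\la)^{Kj}\le\frac12,
\]
and so $\P(Y''\ge j)\le\la^{-j}/2$. Finally, $Y_v\ge j$ implies $\max\{Y',Y''\}\ge j/2$.
\end{proof}

\subsection{Needy vertices}
The next lemma is where the exact hitting time enters.

\begin{lem}\label{needy}
In both cases, w.h.p.\ the following hold.
\begin{itemize}
\item[(a)] Only $o(n)$ vertices are needy at any time from $T_1$ on, and none is needy at time $\min\{\tau,2T\}$.
\item[(b)] If $v$ is never needy, or has at least $2\s+\zeta g$ arrivals by time $T$, then $v$ has at least $\zeta g/2$ arrivals in $(T_2,T]$ while it is not needy.
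\item[(c)] In Case II, every needy vertex completes N3 by time $T-r/10$.
\end{itemize}
\end{lem}
\begin{proof}
\textbf{Case I.} Put $t_1=\frac\s2\log\frac T{2\s}$. Then $t_1/\s\to\infty$ and $\frac13\log L\le t_1\le T_1$.

While at least $n/3$ vertices are needy, the total length of the lists drops at rate at least $n/4$. It starts at $2\s n$, so q.s.\ fewer than $n/3$ vertices are needy at time $9\s$. From then on each nonempty list is shortened at rate at least $1/2$. For $t_1-1\le t\le2T$, a given vertex is therefore needy at time $t$ with probability at most $e^{-t/4}$. By Markov's inequality at integer times, w.h.p.\ at most $2e^{-t/8}(n-1)$ vertices are needy at each time $t\in[t_1,2T]$. We stop the analysis if this fails.

Fix $v$. We can now \emph{flag} the arrivals at $v$ independently, with probability $n^{-1/2}+2e^{-t/8}\mathbf 1_{t>t_1}$ at time $t$, in such a way that all repeats are flagged, and so are all arrivals after $t_1$ whose other end is needy. The flagged and unflagged arrivals are independent Poisson processes. The expected number of flagged arrivals by time $2T$ is $\theta=O(L^{-1/24})$.

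Let $a$ and $b$ count the unflagged arrivals in $[0,t_1]$ and in $(t_1,T]$. Two lists longer than $\s$ always share a color, so each of the first $\s$ edges at $v$ shortens its list. So does every unflagged arrival after $t_1$, as long as $v$ is needy. If $a\le\s$ and nothing is flagged, then $v$ stops being needy at its $2\s$-th arrival, which comes by $\min\{\tau,2T\}$.

Otherwise, $v$ can be needy at time $T$ only if $b\le\s-1$, or if something is flagged and $a+b\le2\s-1$. We have $\P(\Po(T-y)\le x)\le e^yf(x)$, and \eqref{ratio} gives $f(\s-1)\le e^{-2t_1}f(2\s-1)$. So these two events have total probability at most
\[
e^{t_1+\theta}f(\s-1)+\theta e^\theta f(2\s-1)\le e^\theta(e^{-t_1}+\theta)\frac\omega n=o(1/n).
\]
As $T<\tau$, this proves (a). For (b), w.h.p.\ every vertex has $o(g)$ arrivals before $T_2$ and $o(g)$ flagged arrivals. It has at most $2\s$ other arrivals while it is needy.

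\medskip
\textbf{Case II.} The first part of (a) follows from Lemma \ref{frame}(e). Call $v$ \emph{slow} if it is exceptional and is still in N1 at time $T_2$.

Suppose that $v$ is needy but not slow. Its thin list at $T_2$ has length at most $r+Y_v$. Indeed, if $v$ is exceptional then the length is at most $\ell_0\le r$. If $v$ is normal, it has at least $2k-r$ revealed arcs, and each of them that is missing from its forest was a loss. After $T_2$, while $v$ is needy, every arrival at $v$ is a loss or shortens a list. So $v$ stops being needy within $3r+2Y_v=o(g)$ arrivals. Lemma \ref{degfew}(d) now gives all three statements for every vertex that is not slow.

A slow vertex never waits in N2. From time $0$ until it stops being needy, every arrival at it is a loss or supplies one of the $2\s$ edges that it requires. So it stops being needy by its $(2\s+Y_v)$-th arrival. It uses at most $3r/4$ thick edges before N4, so it completes N3 by its $(2\s-r+Y_v)$-th arrival.

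By \eqref{ratio} there is a constant $C_1$ with $f(x+1)\le C_1f(x)$ for $x\ge\s$. By Lemma \ref{loss}, the probability that $Y_v\ge1$ and $v$ has fewer than $2\s+Y_v$ arrivals by $T$ is at most
\[
\sum_{j\ge1}f(2\s-1+j)\la^{-j/2}\le\frac\omega n\sum_{j\ge1}\Big(\frac{C_1}{\sqrt\la}\Big)^j=o(1/n).
\]
Thus w.h.p.\ every slow vertex stops being needy by time $T$ or by its $2\s$-th arrival. This proves (a), and (b) follows from $Y_v=o(g)$.

For (c), note that $\P(\Po(r/10)\le r/2)\ge1/2$. The probability that $v$ has fewer than $2\s-r+Y_v$ arrivals by $T-r/10$ is therefore at most
\[
\sum_{j\ge0}2f(2\s-r/2+j)\la^{-j/2}=O\big(f(2\s-r/2)\big)=O\Big(\Big(\frac{2\s}T\Big)^{r/2-1}\frac\omega n\Big).
\]
This is $o(1/n)$, because $r(T-2\s)/T=\Omega(L/\la)$.
\end{proof}

\begin{cor}\label{forest}
In Case II, w.h.p.\ at time $T$ each $F_c$ is a linear forest. The vertices outside $U_c$ have degree two in it, those of $U_c$ have degree at most one, and those of $B_c\cap U_c$ are isolated.
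\end{cor}
\begin{proof}
By Lemma \ref{needy}(c), every entry that reaches N3 has its $K$ terminals at time $T-r/10$. A terminal is not needy and belongs to only one entry. Each pending entry is therefore settled at rate at least $K\beta/2$. It survives until $T$ with probability at most $e^{-K\beta r/20}=e^{-\Omega(\la L)}$.

The edges added to $F_c$ in F1 lie in the segments. Consider the other operations on $F_c$ in order of time. In N1 and N2 we join a vertex of positive deficit to an isolated port.

In F5, the segment containing $yz$ had no marked vertex when $y$ was chosen. So it contains no needy vertex, all its arcs are in $F_c$, and it is chosen at no other time for color $c$. It is therefore a component of $F_c$. We cut it in two, join one piece to $v$, and join the other to an isolated port. This creates no cycle and preserves the degrees of $y$ and $z$.

A port used after $T_2$ lies in $U_c$, as otherwise it would be needy. Thus no new deficit arises outside $U_c$, and all listed deficits are filled. Each port is used at most once, and the other vertices of $U_c$ get no edges of $F_c$ outside F1.
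\end{proof}

\subsection{Expansion}
Let $\SM$ be the set of vertices that have not collected all their $20r$ edges by time $T$.

\begin{lem}\label{thick}
There is a constant $\alpha>0$ such that, in both cases, w.h.p.\ the following hold.
\begin{itemize}
\item[(a)] The vertices of $\SM$ are at pairwise distance more than $4$ at time $2T$. Each of them has been needy, and has two edges of every thick color by time $\min\{\tau,2T\}$.
\item[(b)] For every thick $c$ and every nonempty $S\subseteq V\setminus\SM$ with $|S|\le\alpha n$, we have $|N(S)|>5|S|$ in $E_c^*$.
\end{itemize}
\end{lem}
\begin{proof}
Needy vertices, repeats and F5 deprive a collector of only $o(n)$ possible neighbors, so it collects at rate at least $1/3$. As $w/r\to\infty$, w.h.p.\ only $o(n)$ vertices are needy or collectors at time $T_2+w$. After that, a collector collects each arrival at it with conditional probability $1-o(1)$. The probability that it is still a collector after $\zeta g/4$ such arrivals is at most $2^{\zeta g/4}(o(1))^{\zeta g/4-20r}=o(1/n)$.

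By Lemma \ref{degfew}(b), each vertex has only $o(g)$ arrivals in $(T_2,T_2+w]$. So no vertex covered by Lemma \ref{needy}(b) is in $\SM$. Part (a) now follows from Lemmas \ref{degfew}(c) and \ref{needy}(a).

Given the past, the other end of a collected edge is any given vertex with probability at most $3/(n-1)$. For small $\alpha$, part (b) therefore fails with probability at most
\[
r\sum_{s=1}^{\alpha n}\binom ns\binom n{5s}\Big(\frac{19s}n\Big)^{20s}=o(1).\qedhere
\]
\end{proof}

\section{Rotations}
We close the cycles by P\'osa rotations \cite{Po}, restricted so that they never break a prescribed pair. Let $U$ be a set of $\nu\le n$ vertices, let $B\subseteq U$, and let $M$ be a set of disjoint pairs in $U\setminus B$. A graph $H$ on $U$ \emph{completes $M$} if $H\cup M$ has a Hamilton cycle containing $M$.

\begin{lem}\label{rot}
Fix $\alpha>0$. Suppose that $|N_H(S)\cap B|>2|S|$ for all nonempty $S\subseteq U$ with $|S|\le\alpha\nu$. Add to $H$ each pair outside a given set of $o(\nu^2)$ pairs, independently with probability at least $q$, where $q\nu\to\infty$. The resulting graph completes $M$ with probability $1-e^{-\Omega(q\nu^2)}$.
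\end{lem}
\begin{proof}
Call a path \emph{proper} if it contains every pair of $M$ that it meets. Let $H'\supseteq H\cup M$ be a graph that does not complete $M$. A \emph{booster} is a pair whose addition reduces the number of components, lengthens the longest proper path, or completes $M$. We claim that there are at least $\alpha^2\nu^2/2$ boosters. Every component has more than $\alpha\nu$ vertices, so we may assume that $H'$ is connected.

Let $P=(x_1,\ldots,x_j)$ be a longest proper path. All neighbors of $x_j$ lie on $P$. Otherwise we could append a neighbor, followed by its partner in $M$ if it has one. If $x_ix_j$ is an edge and $x_i\in B$, then $(x_1,\ldots,x_i,x_j,\ldots,x_{i+1})$ is again a longest proper path. Let $R$ be the set of ends reachable by such rotations with $x_1$ fixed.

Suppose that $y\in N(R)\cap B$ and that no neighbor of $y$ on $P$ is in $R$. Then no rotation ever breaks an edge at $y$. A rotation at $y$ would thus put one of these neighbors into $R$, a contradiction. Hence $|N(R)\cap B|\le2|R|$, and so $|R|>\alpha\nu$.

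Repeating the argument with each vertex of $R$ as the fixed end gives $\alpha^2\nu^2/2$ pairs, each of which closes a longest proper path into a cycle. If this cycle is not spanning, some vertex on it has a neighbor outside. Delete a cycle edge at that vertex which is not in $M$, and extend as before. This gives a longer proper path and proves the claim.

Expose random pairs in $4\nu$ rounds, with probability $q/(4\nu)$ per pair in each round. Until $M$ is completed, a round contains no booster with conditional probability at most $e^{-\alpha^2q\nu/12}$. At most $2\nu$ boosters are needed. So we fail with probability at most $2^{4\nu}e^{-\alpha^2q\nu^2/6}$.
\end{proof}

\begin{cor}\label{allM}
If $|B|\ge\nu/3$ and $q\nu\ge L^3$, then q.s.\ the binomial random graph on $U$ with edge probability $q$ completes every set $M$ of disjoint pairs in $U\setminus B$.
\end{cor}
\begin{proof}
Use two independent random graphs with edge probability $q/2$. The first has the expansion required in Lemma \ref{rot}, with $\alpha=1/100$, except with probability $\sum_{s\ge1}n^{3s}e^{-qs\nu/8}$. Apply the lemma to the second, and take a union bound over the at most $n^\nu$ choices of $M$.
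\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for MANY]
Let $c$ be a color of a batch. Let $M$ consist of the pairs of ends of the nontrivial paths of $F_c$. By Lemma \ref{batch}, these pairs lie in $U_c^\ell\setminus U_c^{\ell+1}$, and the interiors of the paths partition $V\setminus U_c^\ell$. Apply Corollary \ref{allM} with $B=U_c^{\ell+1}$, using \eqref{qi} and a union bound over the possible values of $b$. It shows that q.s.\ the edges taken in B4 complete $M$. Replacing the pairs by their paths gives a Hamilton cycle of color $c$. It is present before $\tau$ by Lemma \ref{degmany}(c).

Now let $c$ be spare. By Lemma \ref{degmany}(a), the probability in M1 is at least $m^{0.47}/(n|I|)$ for every pair avoiding $v^*$. Implement M1 by giving each pair, in advance, a uniform number in $[0,1]$ and a uniform spare color. Then color $c$ contains $H-v^*$, where $H$ is a binomial random graph on $V$ with edge probability $m^{0.47}/(n\s_J)\ge m^{0.07}/n$.

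By Corollary \ref{allM}, q.s.\ for all distinct $v,y,z$ the graph $H-v$ has a Hamilton path from $y$ to $z$. Take $v=v^*$, and let $y,z$ be two neighbors of $v^*$ in color $c$, as given by Corollary \ref{vstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for FEW]
Arrivals of types 1 and 2 affect the rest of the algorithm only by turning later arrivals into repeats. Call a pair \emph{free} if it has no arrivals in $[0,2T]$ other than ones of these two types. W.h.p.\ all but $O(nT)$ pairs are free.

Condition on everything up to time $2T$, except the arrivals of types 1 and 2 on free pairs. This determines the forests $F_c$, the sets $E_c^*$, $U_c$ and $\SM$, and the edges chosen by needy vertices. The free pairs inside $Z$ still join $E_c^+$ independently of one another.

Let $c$ be thick and put $U=V\setminus\SM$. For each $v\in\SM$, put into $M$ the pair of neighbors that supplied its two required edges of color $c$. Let $B$ be the set of vertices of $U$ not covered by $M$. By Lemma \ref{thick}(a), the pairs are disjoint and lie in $U$, and each vertex has at most three neighbors outside $B$. So Lemma \ref{thick}(b) gives the expansion required in Lemma \ref{rot}. All but $o(n^2)$ pairs join $E_c^+$ with probability at least $w/(4nr)$, and $w/r\to\infty$. Hence q.s.\ the edges of color $c$ complete $M$. Reinserting the vertices of $\SM$ gives a Hamilton cycle.

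Let $c$ be thin. Put $U=U_c$ and $B=B_c\cap U_c$, and let $M$ consist of the pairs of ends of the nontrivial paths of $F_c$. We have $\beta n\le|U|\le5\beta n$, and Lemma \ref{frame}(d) gives the expansion with $\alpha=1/50$. All but $o(|U|^2)$ pairs in $U$ are free and uncongested. They join $E_c^+$ with probability at least $q=w/(4nQ)$, and $q|U|\ge\la^2/400$. Hence q.s.\ the edges of color $c$ complete $M$, and Corollary \ref{forest} gives a Hamilton cycle.

By Lemmas \ref{degfew}(a) and \ref{thick}(a), w.h.p.\ all the edges used have arrived by time $\tau$.
\end{proof}

\section{An obstruction near $n/2$}
\begin{proof}[Proof of Theorem \ref{lower}]
Put $d=n-1-2\s$. Give the edges independent uniform times in $[0,1]$, and let the algorithm continue until all edges are colored. Let $R(s)$ be the graph of the edges that have not arrived by time $1-s/n$. It is distributed as $G_{n,s/n}$. Put
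\[
s_1=\frac de(nL)^{-1/(d+1)}.
\]
The expected number of vertices of degree more than $d$ in $R(s_1)$ is at most $ns_1^{d+1}/(d+1)!\le1/L$. So w.h.p.\ $\tau\le1-s_1/n$.

Call a vertex \emph{spoiled} if it has degree exactly $2\s$ but does not see every color exactly twice. A spoiled vertex has at most one edge of some color. It is therefore enough to find a spoiled vertex at time $1-s_1/n$.

A \emph{trap} is an induced star in $R(d)$ with a center $u$ of degree $d+3$ and four leaves $v_1,\ldots,v_4$ of degree $d+1$, where degrees are taken in $R(d)$. Fix a set $A$ of $n/L$ vertices. The usual second moment count of tree components shows that w.h.p.\ $R(d)[A]$ has $(1+o(1))nd^4/(24L^5)$ components isomorphic to $K_{1,4}$. Now expose the edges between $A$ and $V\setminus A$. Each of these components independently becomes a trap with probability $\Omega(d^{-5/2})$. Thus w.h.p.\ there are $\Omega(n/L^5)$ traps such that no edge of $R(d)$ meets two of them.

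Condition on the history up to time $1-d/n$. We claim that every trap has three star edges with the following property: if they are the next three edges to arrive at the trap, then one of their four ends is spoiled, however they are colored.

Suppose not. Then each $v_i$ lacks exactly one edge, of a color $c_i$ determined by the history. Moreover, every three of $c_1,\ldots,c_4$ form the multiset of colors that $u$ lacks. This forces $c_1=\cdots=c_4$. But then $u$ lacks three edges of one color, which is impossible.

Between times $1-d/n$ and $1-(d-\frac12)/n$, each edge of $R(d)$ arrives independently with probability $1/(2d)$. A trap meets $5d+3$ edges. So with probability $\Omega(d^{-3})$ exactly its three chosen edges arrive, independently for different traps. At the end of this interval there are thus w.h.p.\ at least $n/L^7$ spoiled vertices. Each has $d$ edges still to come, and no two share such an edge.

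Given the history, each of these vertices independently receives no further edge by time $1-s_1/n$ with probability at least
\[
(s_1/d)^d\ge e^{-d}n^{-d/(d+1)}/L.
\]
The expected number that remain spoiled is at least
\[
\exp\Big\{\frac L{d+1}-d-8\log L\Big\},
\]
which tends to infinity when $d\le(1-\epsilon)\sqrt L$. By independence, w.h.p.\ one of them does.
\end{proof}

\begin{rem}
In this range the cycles exist w.h.p., so the obstruction comes from coloring online. Indeed, w.h.p.\ $R(1/L)$ has $O(n/L)$ edges and a vertex of degree more than $d$. The complement of $G_{\tau_{2\s}}$ therefore has maximum degree $d$ and $o(n/d)$ edges. Raise each positive degree in the complement to $d$, using edges to distinct isolated vertices. Each of the $(1-o(1))n$ originally isolated vertices now needs $d$ or $d-1$ more edges. The sum of these demands is even because $dn$ is even, and such a sequence is graphic. Hence $G_{\tau_{2\s}}$ has a $2\s$-regular spanning subgraph. For large $n$, every $n$-vertex regular graph of even degree at least $n/2$ decomposes into Hamilton cycles \cite{CKLOT}.
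\end{rem}

\section{Concluding remarks}
Write $d=n-1-2\s$. Online packing at the hitting time is possible when $d=0$, impossible when $1\le d\le(1-\epsilon)\sqrt{\log n}$, and possible again when $d\ge2(\log n)^{2000}$. The values in between remain open. Our upper bound needs concentration at every vertex and in every color, so tuning its parameters will not take it below $\log n$. It would be interesting to know whether $d\ge(\log n)^{1/2+\epsilon}$ is enough.

Our algorithms are randomized, but by averaging their random choices can be fixed in advance. We make no claim about their running time.

\end{document}
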